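\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\aff}{aff}

\title{An elementary proof that uniquely balanced\\ complexes are highly connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lee's theorem that, modulo lineality, the $k$-skeleton of a uniquely balanced polyhedral complex is $k$-connected through codimension one. The only geometric step is to push a segment onto the boundary of a single cell. The resulting paths let us restore the balancing condition one deleted cell at a time, and they also connect the lower skeleta. The proof uses neither homology groups nor Balinski's theorem, and it allows the deleted cells to have any dimensions.
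\end{abstract}
\maketitle

\section{Introduction}

Irreducibility of an algebraic variety forces its tropicalization to be connected through codimension one \cite{CP13}. Maclagan and Yu \cite{MY22} showed that this remains true after removing $d-\ell-1$ closed facets, where $d$ is the dimension and $\ell$ is the dimension of the lineality space. Their argument is in characteristic zero, and \cite{GHM21} removes that restriction. They also asked to what extent the phenomenon is combinatorial.

Lee \cite{Lee26} gave an answer in terms of the space $\ker\partial_d^\Delta$ of balanced top cycles of a polyhedral complex $\Delta$. The complex is \emph{uniquely balanced} when this space is spanned by one positive cycle. This class includes tropical linear spaces and Bergman fans, realizable or not \cite[Section 5]{Lee26}. We give a simpler proof of the main theorem of that paper.

\begin{thm}[{\cite[Theorem 1]{Lee26}}]\label{thm:main}
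Let $\Delta$ be a finite pure real polyhedral complex of dimension $d$ that has a positive top cycle and satisfies $\dim\ker\partial_d^\Delta=1$. Then all cells of $\Delta$ have the same lineality space $U$, so $\Delta/U$ is pointed. Put $\ell=\dim U$. For $1\leq k\leq d-\ell$, the $k$-skeleton of $\Delta/U$, or equivalently the $(\ell+k)$-skeleton of $\Delta$, is $k$-connected through codimension one.
\end{thm}

The proof in \cite{Lee26} first transfers the top-cycle space to $\Delta/U$ and then uses two separate sets of tools. In the top dimension, it needs a vanishing theorem for the Borel--Moore homology of a union of polyhedra, proved by truncation and a Mayer--Vietoris induction. For the lower skeleta, it needs Balinski's theorem \cite{Bal61} applied through homogenization and polarity, a comparison of vertex and hyperedge deletions in hypergraphs, and a lower bound on the number of facets.

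We replace all of these by one statement about the boundary of a single cell, Lemma~\ref{lem:cell}, which we prove directly. The main observation is that this statement already controls the top dimension. If a chain is unbalanced only along deleted facets, then $\partial^2=0$ forces the imbalance to be the same, up to sign, at all ridges of a deleted facet that lie in no other deleted facet. Changing the weight of that facet therefore corrects all these ridges at once. Since we allow deleted cells of any dimension, the same deleted set can then be carried down to the lower skeleta.

Several ideas come from earlier work. From \cite{Lee26} we keep the plan of completing the restriction of a cycle to a component, the count of surviving ridges, the use of two ridges to locate an exterior coefficient, and the concatenation of paths in the last step. Newman and Rabinovich \cite[Theorem 4.1]{NR19} had used the same plan for simple simplicial cycles. They collapse deleted simplices of mixed dimensions one at a time, using the connectivity of a complete graph \cite[Claims 3.1 and 3.2]{NR19}, and they turn to algebraic topology for more general cells. Lemma~\ref{lem:rebalance} is a counterpart of their collapsing step for possibly unbounded polyhedra with exterior coefficients. The sources for Lemma~\ref{lem:cell} are discussed before its statement.

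Section~\ref{sec:chains} fixes the definitions. Section~\ref{sec:cell} constructs paths on the boundary of a cell. Section~\ref{sec:rebalance} uses them to treat the top dimension, and Section~\ref{sec:skeleta} completes the proof of Theorem~\ref{thm:main}.

\section{Balanced chains and surviving cells}\label{sec:chains}

Let $\Delta$ be a finite pure $d$-dimensional polyhedral complex in a finite-dimensional real vector space $V$. Cells and faces are closed and nonempty, and may be unbounded or nonrational. We write $\Delta_q$ for the set of $q$-cells, and call the members of $\Delta_d$ and $\Delta_{d-1}$ \emph{facets} and \emph{ridges}. Recall that all faces of a polyhedron have the same lineality space $U$. Dividing by $U$ gives a pointed polyhedron, preserves the face poset, and lowers all dimensions by $\dim U$.

\begin{defi}\label{def:survive}
Let $\cG$ be a set of cells of $\Delta$ of any dimensions, which we regard as deleted. A cell \emph{survives} $\cG$ if no member of $\cG$ contains it. A set of $q$-cells is \emph{$\cG$-connected} if any two of its surviving members are joined by a sequence of its members in which consecutive ones share a surviving $(q-1)$-face. The $q$-skeleton of $\Delta$ is \emph{$k$-connected through codimension one} if $\Delta_q$ is $\cG$-connected for every $\cG\subset\Delta_q$ with $|\cG|\leq k-1$.
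\end{defi}

The last notion is the strong vertex connectivity of the facet-ridge hypergraph used in \cite{Lee26,MY22}, in which a deleted cell takes all its faces with it. Note that a cell containing a surviving cell also survives.

Orient every cell, and let $\epsilon_{\sigma\tau}=\pm1$ be the incidence sign of a cell $\sigma$ and a codimension-one face $\tau$. Let $T_\sigma$ be the linear span of $\sigma-\sigma$. A \emph{top chain} is a sum $c=\sum_{\sigma\in\Delta_d}c_\sigma[\sigma]$ with $c_\sigma\in\bigwedge^dT_\sigma$. The coefficient of its boundary at a ridge $\tau$ is
\[(\partial c)_\tau=\sum_{\sigma\in\Delta_d,\ \sigma\supset\tau}\epsilon_{\sigma\tau}c_\sigma\in{\textstyle\bigwedge^d}V,\]
and $c$ is \emph{balanced at $\tau$} if this coefficient is zero. The \emph{top cycles} are the top chains balanced at every ridge; they form the space $\ker\partial_d^\Delta$. A top cycle is \emph{positive} if every $c_\sigma$ is nonzero and agrees with the orientation of $\sigma$.

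We use two properties of the boundary $b=\partial c$ of a top chain. Since $T_\tau\subset T_\sigma$ whenever $\tau\subset\sigma$,
\begin{equation}\label{eq:wedge}
u\wedge b_\tau=0\qquad\text{for every ridge $\tau$ and every $u\in T_\tau$.}
\end{equation}
Next, a $(d-2)$-face $\rho$ of a facet $\sigma$ lies in exactly two ridges $\tau,\tau'$ of $\sigma$, and the incidence signs satisfy $\epsilon_{\sigma\tau}\epsilon_{\tau\rho}=-\epsilon_{\sigma\tau'}\epsilon_{\tau'\rho}$. This gives the usual identity $\partial^2=0$:
\begin{equation}\label{eq:square}
\sum_{\tau\in\Delta_{d-1},\ \tau\supset\rho}\epsilon_{\tau\rho}b_\tau=0\qquad\text{for every $\rho\in\Delta_{d-2}$.}
\end{equation}

\section{Paths on the boundary of a cell}\label{sec:cell}

The following lemma is a dual form of Balinski's theorem, and its statement can also be extracted from \cite[Section 4]{Lee26}. We prove it by pushing a segment to the boundary in a direction that keeps it away from the deleted faces. This direction plays the role of the hyperplane through the deleted vertices in \cite{Bal61}, and paths of this kind are familiar from parametric linear programming \cite{GS55}. For polytopes, Hathcock and Yu \cite{HY23} avoid deleted faces by a related argument with successive hyperplane sections.

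\begin{lem}\label{lem:cell}
Let $P$ be a $q$-cell that survives $\cG$, and let $\ell$ be the dimension of its lineality space.
\begin{enumerate}
\item[(a)] At least $q-\ell-|\cG|$ of the $(q-1)$-faces of $P$ survive.
\item[(b)] If $|\cG|\leq q-\ell-2$, then the set of $(q-1)$-faces of $P$ is $\cG$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
The members of $\cG$ that meet $P$ do so in proper faces $F_1,\dots,F_m$, where $m\leq|\cG|$. A face of $P$ survives exactly when it lies in no $F_i$. After dividing $P$ by its lineality space, we may assume that $\ell=0$ and $P\subset\RR^q$. Since $P$ contains no line, the normals of its $(q-1)$-faces span $\RR^q$, so there are at least $q$ such faces. Each $F_i$ contains at most one of them, which proves (a).

For (b), let $A\neq B$ be surviving $(q-1)$-faces. Choose affine functions $f_i,g,h$, nonnegative on $P$, whose zero sets in $P$ are $F_i,A,B$, respectively. Since $m+1<q$, there is a direction $v\neq0$ along which
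\[f_1,\ \dots,\ f_m,\ g-h\]
are all constant. We choose the sign of $v$ so that $g$ and $h$ do not increase along $v$ and $P$ contains no ray in direction $v$. Indeed, $g$ and $h$ have the same slope along $v$. If this slope is nonzero, we make it negative, and both conditions hold. If it is zero, one of the two signs works because $P$ contains no line.

Next, we choose $x\in\relint A$ and $y\in\relint B$ so that $[x,y]$ misses the affine spaces $L_E=\aff(E)+\RR v$, where $E$ ranges over the faces of $P$ of dimension at most $q-3$. As $\dim L_E\leq q-2$, we can take $x$ outside all of them. Each space $\aff(\{x\}\cup L_E)$ has dimension at most $q-1$ and contains the point $x\notin\aff B$, so it does not contain $B$. Any $y\in\relint B$ outside these finitely many spaces will do.

For $p\in P$, put $t(p)=\max\{t\geq0\mid p+tv\in P\}$. This is a minimum of finitely many affine functions of $p$, so it is continuous. Hence
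\[\Gamma=\{p+t(p)v\mid p\in[x,y]\}\]
is a connected subset of the boundary of $P$. It meets $A$ and $B$, because $g(x)=h(y)=0$ and neither function increases along $v$. It misses each $F_i$, because $f_i$ is positive at $x$ and $y$ and constant along $v$. It misses every face of dimension at most $q-3$, by the choice of $x$ and $y$.

The $(q-1)$-faces of $P$ form a finite closed cover of the connected set $\Gamma$. Thus $A$ and $B$ are joined by a sequence of distinct $(q-1)$-faces in which consecutive ones share a point of $\Gamma$. The intersection of two consecutive ones is a face meeting $\Gamma$, so it has dimension $q-2$ and survives.
\end{proof}

\section{Rebalancing on deleted cells}\label{sec:rebalance}

We now take a chain that is balanced away from the deleted cells and put one of these cells back.

\begin{lem}\label{lem:rebalance}
Suppose that the cells of $\Delta$ have a common lineality space of dimension $\ell$. Let $\cG$ be a set of at most $d-\ell-2$ cells, and let $\sigma$ be any cell. If a top chain $c$ is balanced at every ridge surviving $\cG\cup\{\sigma\}$, then some top chain $c'$, equal to $c$ on all facets other than $\sigma$, is balanced at every ridge surviving $\cG$.
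\end{lem}

\begin{proof}
In this proof, survival refers to $\cG$. Only the surviving ridges contained in $\sigma$ are in question, so we may assume that $\sigma$ survives and is a ridge or a facet. Put $b=\partial c$, and let $\rho$ be a surviving $(d-2)$-face of $\sigma$. Every ridge $\tau\supset\rho$ survives, so $b_\tau=0$ unless $\tau\subseteq\sigma$. Thus \eqref{eq:square} becomes
\begin{equation}\label{eq:local}
\sum_{\tau\in\Delta_{d-1},\ \rho\subset\tau\subseteq\sigma}\epsilon_{\tau\rho}b_\tau=0.
\end{equation}
If $\sigma$ is a ridge, such a face $\rho$ exists by Lemma~\ref{lem:cell}(a). Then \eqref{eq:local} says that $b_\sigma=0$, and we take $c'=c$.

If $\sigma$ is a facet, \eqref{eq:local} has exactly two terms. Following the sequences given by Lemma~\ref{lem:cell}(b), we obtain
\begin{equation}\label{eq:constant}
b_\tau=\pm b_{\tau'}\qquad\text{for all surviving ridges $\tau,\tau'$ of $\sigma$.}
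\end{equation}
By both parts of Lemma~\ref{lem:cell}, we can fix two such ridges $\tau\neq\tau'$ that meet. They are not parallel, so $T_\tau+T_{\tau'}=T_\sigma$. By \eqref{eq:wedge} and \eqref{eq:constant}, we have $u\wedge b_\tau=0$ for all $u\in T_\sigma$. If we extend a basis $e_1,\dots,e_d$ of $T_\sigma$ to a basis of $V$, this says that every monomial of $b_\tau$ contains each of $e_1,\dots,e_d$. Hence $b_\tau\in\bigwedge^dT_\sigma$, and
\[c'=c-\epsilon_{\sigma\tau}b_\tau[\sigma]\]
is a top chain balanced at $\tau$. The boundary has changed only on ridges of $\sigma$, so $c'$ also satisfies the hypothesis of the lemma, and \eqref{eq:constant} holds for $\partial c'$. Therefore $c'$ is balanced at every surviving ridge of $\sigma$.
\end{proof}

Iterating the lemma settles the top dimension.

\begin{prop}\label{prop:top}
If $\Delta$ is uniquely balanced, then its cells have a common lineality space $U$, and $\Delta_d$ is $\cG$-connected for every set $\cG$ of at most $d-\dim U-1$ cells.
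\end{prop}

\begin{proof}
Let $z$ be a positive top cycle. Given $\cG$, let $\cC$ be a component of the graph on the surviving facets in which two facets are adjacent if they share a surviving ridge. The facets containing a surviving ridge lie either all in $\cC$ or all outside $\cC$. Hence $z_\cC=\sum_{\sigma\in\cC}z_\sigma[\sigma]$ is balanced at every surviving ridge.

First take $\cG=\emptyset$. Then $z_\cC$ is a nonzero top cycle, hence a multiple of $z$, and so $\cC=\Delta_d$. Since a cell has the same lineality space as each of its faces, all cells have the same lineality space $U$.

Now let $|\cG|\leq d-\dim U-1$. Starting from $z_\cC$, remove the members of $\cG$ one at a time, applying Lemma~\ref{lem:rebalance} at each step. We end with a top cycle that agrees with $z_\cC$ on every facet surviving the original set $\cG$. This cycle is a multiple of $z$ and is nonzero on $\cC$, so none of its coefficients vanishes. Thus every surviving facet belongs to $\cC$.
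\end{proof}

\section{Descent to the skeleta}\label{sec:skeleta}

A second use of Lemma~\ref{lem:cell} lowers the dimension while the deleted set stays fixed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:top} gives the common lineality space $U$. Fix $1\leq k\leq d-\ell$ and a set $\cG$ of at most $k-1$ cells. We show that $\Delta_q$ is $\cG$-connected for $q=d,d-1,\dots,\ell+k$. The case $q=d$ is Proposition~\ref{prop:top}.

Suppose that $\Delta_q$ is $\cG$-connected and $q>\ell+k$, so that $|\cG|\leq q-\ell-2$. Let $\alpha$ and $\beta$ be surviving $(q-1)$-cells. By purity, each lies in a $q$-cell, which also survives. Hence there are surviving $(q-1)$-cells $\alpha=\tau_0,\tau_1,\dots,\tau_r=\beta$ such that $\tau_{i-1}$ and $\tau_i$ are faces of a common $q$-cell $P_i$. Lemma~\ref{lem:cell}(b), applied to $P_i$, joins $\tau_{i-1}$ to $\tau_i$ through surviving $(q-2)$-cells. Thus $\Delta_{q-1}$ is $\cG$-connected.

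Taking $\cG\subset\Delta_{\ell+k}$ proves the assertion about the $(\ell+k)$-skeleton of $\Delta$. The $k$-skeleton of $\Delta/U$ has the same face poset.
\end{proof}

\begin{rmk}
The proof shows that the $(\ell+k)$-skeleton remains connected through codimension one after deleting any $k-1$ closed cells of $\Delta$, including cells of dimension greater than $\ell+k$. Positivity is used only to ensure that no coefficient of $z$ vanishes.
\end{rmk}

\end{document}
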